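# Batching with Lookahead: A Short Proof of the Exponential Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server processes jobs in batches of bounded size and fixed duration, and the goal is to minimize total flow time. Christou, Chen, Sharma, Akella, Chawla and Shakkottai proved that under stable Poisson arrivals, the best scheduler that sees $L$ time units ahead pays $\exp(-\Theta(L))$ more per job than the offline optimum.

We give a short, self-contained proof of both sides of this theorem. We cut the input at the long idle periods of an auxiliary single-server queue, which yields independent blocks with exponentially decaying sizes. The upper bound holds because a short block is seen in full and scheduled optimally. The lower bound holds because a block is sometimes a slightly delayed copy of an adversarial instance. The same argument gives the online–offline separation and the bounded-capacity adversarial lower bound.

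## 1 Introduction

A scheduler that knows the near future can avoid some of the mistakes of an online one. Batching is a clean setting in which to measure this advantage. Jobs arrive over time at a server that handles up to $C$ of them at once, and every batch takes time $s$. The scheduler must choose between starting a partial batch and waiting for more jobs. With lookahead $L$, it knows the arrivals of the next $L$ time units when it chooses.

Christou et al. [1] showed that the value of this information depends on the arrival model. Against an adversary, a constant gap from the optimum remains for every $L$. Under Poisson arrivals, the gap decays exponentially in $L$, and no faster. They prove the parts of the Poisson result by separate and fairly long arguments. This paper derives all of those parts from one decomposition and one pair of instances.

**Our Results.** The first statement is the bounded-capacity lower bound of [1], with the same constants. Our proof of it also supplies the instances for the stochastic lower bound.

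**Informal Theorem 1.1 (Adversarial arrivals).** *If $2\le C<\infty$, every scheduler with finite lookahead has competitive ratio $1+\Omega(1)$ (Theorem 2.7).*

The second statement is the main theorem of [1], stated there as Informal Theorem 1.2 and formalized in Proposition 3.1 and Theorems 3.3, 3.5 and 3.6.

**Informal Theorem 1.2 (Poisson arrivals).** *For arrival rate $\lambda$, the optimal long-run flow time per job is finite if and only if $\lambda s<C$ (Proposition 3.3). In that case the algorithm PrefixLookahead of [1] exceeds the optimum by at most $\kappa e^{-\gamma L}$ per job (Theorem 3.5). If also $C\ge2$, every $L$-lookahead scheduler exceeds it by at least $\kappa' e^{-\gamma' L}$ (Theorem 3.6). In particular, online schedulers lose a constant (Corollary 3.7). All constants are positive and depend only on $\lambda,s,C$.*

The lower bound allows randomized, history-dependent schedulers. We do not revisit the results of [1] on unbounded capacity, threshold policies or noisy predictions, and we use none of them.

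**Our Techniques.** The first idea is to define regeneration without reference to any batching policy. We feed the arrivals to an ordinary queue that serves one job every $s/C$ time units, and cut the input whenever that queue idles for more than $3s$. Both the optimum and PrefixLookahead treat the resulting blocks separately. A single drift inequality bounds the block size. It replaces the tail bound for greedy cycles, the geometric sum over those cycles, and the fallback moment estimate in [1, Appendices B.4–B.5].

The second idea is to make the scheduler's mistake so costly that precise arrival times do not matter. The hard event in [1, Appendix B.6] is a near-tie between two first moves. It needs windows of width $O(1/L)$, five tuned constants and a case analysis of the first batch. We instead use an adversarial instance, long enough that a wrong first move costs a constant *per job*. This loss survives delaying each arrival by up to $s/6$. The instance has only $O(L+1)$ jobs, so it appears with probability $e^{-O(L+1)}$. Taking $L=0$ separates online from offline scheduling, without the semi-Markov decision theory of [1, Appendices B.2–B.3].

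### 1.1 Related Work

The closest work is [1], which contains the only earlier proof of these theorems that we know. We take from it the model, the algorithm, and the plan of comparing costs over regeneration cycles. Several ingredients also have counterparts there, although we prove everything we use. Lemmas 2.1 and 2.3 correspond to its superadditivity and makespan lemmas. The instances of Section 2.2 are a variant of its early and late instances, and Lemma 2.6 rests on its dichotomy between carrying leftover jobs and shifting phase. Delaying a schedule to absorb small changes in release times appears in its treatment of prediction errors.

Spencer, Sudan and Xu [7] used sample-path and renewal arguments to study lookahead in admission control, and Xu [9] proved lower bounds on the window needed there. Splitting an optimal plan at points that can be recognized from finite data goes back to the planning horizons of Wagner and Whitin [8]. Optimal online control of batch queues was studied by Deb and Serfozo [2].

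Our auxiliary queue follows Lindley's recursion [5], and our drift argument is in the style of Kingman [4] and Hajek [3]. Beyond basic probability, the only result we quote is the elementary renewal theorem [6].

## 2 The Adversarial Model

An instance $I$ is a list of release times $r_1\le\dots\le r_n$. A schedule groups the jobs into batches of at most $C<\infty$ jobs. A batch that starts at time $t$ contains only jobs released by $t$, has exclusive use of the server during $[t,t+s)$, and completes at $t+s$. A job *waits* from its release up to, but not including, the start of its batch. Its *flow time* is its waiting time plus $s$.

For a set $B$ of jobs, let $S(B)$ be their total flow time under a schedule $S$. Let $\mathrm{Opt}(B)$ be the least total flow time when $B$ is scheduled alone. The minimum is attained, because there are finitely many ordered partitions into batches and each is best run as early as possible.

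A scheduler has *lookahead $L$* if its actions up to any time $t$ are determined by the releases up to $t+L$ and an independent random seed. It may also know $n$ and the arrival distribution. Online schedulers are the case $L=0$.

Dividing all times by $s$ replaces $L$ by $L/s$ and an arrival rate $\lambda$ by $\lambda s$. We therefore **take $s=1$ in all lemmas and proofs**.

### 2.1 Structure of the Offline Optimum

Deleting jobs from a feasible schedule leaves it feasible. This gives our first lemma.

**Lemma 2.1.** *Every schedule satisfies $S(B)\ge\mathrm{Opt}(B)$ for every set $B$ of its jobs. Hence $\mathrm{Opt}(I)\ge\sum_i\mathrm{Opt}(B_i)$ for every partition $B_1,B_2,\dots$ of $I$.*

For the rest of this subsection, release times are distinct, as they almost surely are under Poisson arrivals.

**Definition 2.2 (Diligence).** A schedule is *diligent* if:

1. every batch that leaves a job waiting at its start is full; and
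2. the server is busy whenever at least $C$ jobs wait, and whenever some job waits at a time $t\ge r_n$.

The *greedy* scheduler starts as many jobs as it can whenever the server is free. It is clearly diligent.

**Lemma 2.3.** *Every optimal schedule is diligent. Every diligent schedule finishes before time*
$$\max_{1\le j\le n}\Big(r_j+\frac{n-j}{C}\Big)+3 .$$

The proof, in Appendix A, counts batches from the last arrival that finds fewer than $C$ jobs waiting. The bound suggests comparing with a queue that spends time $1/C$ on each job.

**Definition 2.4 (Blocks).** Define the finishing times of the *auxiliary queue* by
$$f_1=r_1+\tfrac1C,\qquad f_{j+1}=\max\{f_j,r_{j+1}\}+\tfrac1C .$$
Cut the job sequence after job $j$ whenever $r_{j+1}>f_j+3$. The resulting pieces are the *blocks*. If $j$ is the last job of a block $B$, the *deadline* of $B$ is $d(B)=f_j+3$.

Thus each block arrives after the deadline of the preceding one, and finds the auxiliary queue empty.

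**Lemma 2.5.** *Let $B$ be a block whose first job is released at time $b$.*

1. *Every diligent schedule of a suffix of $B$, taken alone, finishes before $d(B)$.*
2. *$d(B)\le b+4|B|$. In particular, $\mathrm{Opt}(B)\le4|B|^2$.*

*Moreover, $\mathrm{Opt}(I)=\sum_B\mathrm{Opt}(B)$, where the sum is over the blocks of $I$.*

*Proof.* We have $f_j\ge r_i+(j-i)/C$ for $i\le j$, so Lemma 2.3 gives part 1. The first job of $B$ has $f=b+1/C$, and each further job increases $f$ by at most $3+1/C$. Hence $d(B)\le b+(3+1/C)|B|$, which gives part 2. By part 1, optimal schedules of different blocks occupy disjoint time intervals. Together they form a schedule of $I$, which is optimal by Lemma 2.1. ∎

### 2.2 A Lower Bound for Schedulers with Lookahead

Let $C\ge2$, fix an integer $M\ge1$, and put
$$q=\lfloor C/2\rfloor,\qquad \delta=q/C\in[\tfrac13,\tfrac12],\qquad k=\lceil L\rceil+1,\qquad m=(k+M+1)C .$$
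Consider two timetables for $m$ jobs. The *early* one starts $q$ jobs at time $0$ and then $C$ jobs at each of $1,2,\dots$, until none remain. The *late* one starts $C$ jobs at each of $\delta,1+\delta,\dots$. They start job $j$ at the respective times
$$e_j=\Big\lceil\frac{j-q}{C}\Big\rceil,\qquad \ell_j=\delta+\Big\lfloor\frac{j-1}{C}\Big\rfloor .$$

We define two instances. Both release job $j\le kC$ at time $\min\{e_j,\ell_j\}$. The instance $I^{\rm e}$ releases each later job at $e_j$, and $I^{\ell}$ releases it at $\ell_j$. Explicitly:

| | Before time $k$ | From time $k$ on |
|---|---|---|
| $I^{\rm e}$ | $q$ jobs at $i$ and $C-q$ at $i+\delta$, for $0\le i<k$ | $q$ jobs at $k$; $C$ at each of $k+1,\dots,k+M$; $C-q$ at $k+M+1$ |
| $I^{\ell}$ | the same | $C$ jobs at each of $k+\delta,\dots,k+M+\delta$ |

Call a schedule of $I^{\rm e}$ *mistimed* if its first batch starts at time $\delta$ or later. Call a schedule of $I^{\ell}$ *mistimed* if its first batch starts before $\delta$.

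**Lemma 2.6.** *Each of the two instances has a schedule with total waiting time at most $kC$. A mistimed schedule has total waiting time at least $Mq$ on $I^{\rm e}$, and at least $M(C-q)$ on $I^{\ell}$.*

*Proof.* Use the early timetable on $I^{\rm e}$ and the late one on $I^\ell$. Only the first $kC$ jobs wait, each for less than one time unit.

Now take a mistimed schedule and an integer $i$ with $k<i\le k+M$.

- On $I^{\rm e}$, put $t=i$ and $x=\delta$. By time $t$, there have been $iC+q$ releases. At most $i$ batches start before $t+x=i+\delta$, and they hold at most $iC$ jobs.
- On $I^{\ell}$, put $t=i+\delta$ and $x=1-\delta$. By time $t$, there have been $(i+1)C$ releases. At most $i+1$ batches start before $t+x=i+1$. The first has at most $q$ jobs, so together they hold at most $iC+q$.

In both cases, $C$ jobs are released at time $t$, and at least $xC$ of the jobs released by $t$ do not start before $t+x$.

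If no batch starts in $[t,t+x)$, then the $C$ new jobs wait throughout that interval. If a batch does start there, then none starts in $[t+x,t+1)$, so at least $xC$ jobs wait throughout $[t,t+1)$. Either way, at least $xC$ waiting time accrues in $[t,t+1)$. Summing over the $M$ values of $i$ finishes the proof. ∎

**Theorem 2.7.** *Let $2\le C<\infty$, $L\ge0$ and $\eta>0$. For every $L$-lookahead scheduler, there is an instance on which its expected flow time is at least $(\alpha-\eta)\mathrm{Opt}$. Here $\alpha=1+\lfloor C/2\rfloor/C$ for deterministic schedulers, and $\alpha=1+\lfloor C/2\rfloor\lceil C/2\rceil/C^2$ for randomized ones.*

*Proof.* The instances agree before time $k>\delta+L$. So the scheduler starts a batch before time $\delta$ with the same probability $p$ on both. By Lemma 2.6, its ratio on one of them is at least
$$\frac{m+M\max\{(1-p)q,\;p(C-q)\}}{m+kC}=1+\max\{(1-p)\delta,\;p(1-\delta)\}-o(1)$$
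as $M\to\infty$, uniformly in $p$. The last maximum is at least $\delta$ when $p\in\{0,1\}$, and at least $\delta(1-\delta)$ for every $p$. ∎

## 3 The Poisson Model

Now let $r_1<r_2<\cdots$ be a Poisson process of rate $\lambda>0$, and let $I(n)$ consist of its first $n$ jobs. Write $S(n)$ for the total flow time of a scheduler $S$ on $I(n)$. Its *rate* is
$$\mathrm{rate}(S)=\lim_{n\to\infty}\frac{\mathbb E[S(n)]}{n},$$
when the limit exists. The offline optimum is denoted by $S^*$.

### 3.1 Blocks and the Optimal Rate

Apply Definition 2.4 to the infinite sequence. Let $B_1$ be the first block and $N=|B_1|$. The blocks of $I(n)$ are those of the infinite sequence, truncated at job $n$.

**Lemma 3.1.** *If $\lambda<C$, there is $\varphi=\varphi(\lambda,C)\in(0,1)$ such that $\Pr[N>j]\le\varphi^j$ for all integers $j\ge0$.*

Whether job $i$ is the first of a block depends only on $r_1,\dots,r_i$. Let $u_i$ be the probability that it is. On this event the auxiliary queue restarts, and the later interarrival times are independent of the past. So the blocks are independent and identically distributed, up to translation in time. This gives the following form of the renewal-reward theorem.

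**Lemma 3.2.** *Let $\lambda<C$. Then $(u_1+\dots+u_n)/n\to1/\mathbb E[N]$. If $h$ is a measurable, translation-invariant function of a block with $0\le h(B)\le4|B|^2$, then*
$$\frac1n\,\mathbb E\Big[\sum_{B\text{ block of }I(n)}h(B)\Big]\longrightarrow\frac{\mathbb E[h(B_1)]}{\mathbb E[N]} .$$

Both lemmas are proved in Appendix B.

**Proposition 3.3.** *The limit $\mathrm{rate}(S^*)$ exists in $[s,\infty]$. It is finite if and only if $\lambda s<C$.*

*Proof.* If $\lambda<C$, Lemmas 2.5, 3.1 and 3.2 give
$$\mathrm{rate}(S^*)=\frac{\mathbb E[\mathrm{Opt}(B_1)]}{\mathbb E[N]}<\infty. \tag{1}$$

Suppose $\lambda\ge C$. In any schedule, the $j$-th completion occurs no earlier than $r_j$ and no earlier than $r_1+j/C\ge r_1+(j-1)/\lambda$. Hence
$$S^*(n)\ge\sum_{j=1}^n\Big(\frac{j-1}{\lambda}-(r_j-r_1)\Big)^+ .$$
Now $r_j-r_1$ is a sum of $j-1$ independent exponentials of mean $1/\lambda$. By the central limit theorem, the expectation of the $j$-th term tends to infinity. So the average of these expectations does too. ∎

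### 3.2 An Upper Bound with Lookahead

We restate the algorithm of [1, Algorithm 2], abbreviated PL. Ties between optimal schedules are broken by a fixed translation-invariant rule.

> **Algorithm 1 (PrefixLookahead).** Work in rounds. A round begins at the release time $a$ of the first job not yet served.
>
> 1. Call a nonempty prefix of the remaining jobs *safe* if, taken alone, it has an optimal schedule that finishes before both $a+L$ and the next release after the prefix.
> 2. If there is a safe prefix, run such a schedule for the shortest one, and end the round.
> 3. Otherwise, run greedy until all jobs released by $a+L$ are complete and the system is empty, and end the round.

Safety can be checked from the releases up to $a+L$, so PL has lookahead $L$.

**Lemma 3.4.** *The schedule that PL gives a block $B$ depends only on $B$, and*
$$\mathrm{PL}(B)\le4|B|^2,\qquad \mathrm{PL}(B)=\mathrm{Opt}(B)\ \text{ if }\ 4|B|\le L .$$

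*Proof.* Consider a round that begins at time $a$ with a job of $B$. Let $R$ be the suffix of $B$ not yet served, and let $d=d(B)$. No job after $B$ is released by time $d$.

If $d\le a+L$, then $R$ is safe by Lemma 2.5. The round therefore runs an optimal schedule for a prefix of $R$, and ends before $d$.

If $d>a+L$, the window shows only jobs of $R$. A safe prefix, if there is one, finishes before $a+L<d$. If there is none, the round runs greedy. Greedy would clear all of $R$ before $d$ by Lemma 2.5, so this round also ends before $d$.

In both cases the round serves only jobs of $B$ and is unaffected by other jobs. Thus $B$ is a union of rounds, all ending before $d$, and Lemma 2.5 gives $\mathrm{PL}(B)\le4|B|^2$.

If $4|B|\le L$, every round in $B$ falls under the first case. Then $\mathrm{PL}(B)$ is a sum of optima over a partition of $B$. By Lemma 2.1, this sum is at most $\mathrm{Opt}(B)$, and so equals it. ∎

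**Theorem 3.5.** *Let $0<\lambda s<C$. There are $\kappa,\gamma>0$, depending only on $\lambda,s,C$, such that for every $L\ge0$ the rate of PL exists and*
$$\mathrm{rate}(\mathrm{PL})\le\mathrm{rate}(S^*)+\kappa e^{-\gamma L}.$$

*Proof.* By Lemmas 3.2 and 3.4, the rate exists and equals $\mathbb E[\mathrm{PL}(B_1)]/\mathbb E[N]$. Subtracting (1) and using $\mathbb E[N]\ge1$,
$$\mathrm{rate}(\mathrm{PL})-\mathrm{rate}(S^*)\le\mathbb E\big[4N^2\,\mathbf 1\{N>L/4\}\big]\le\varphi^{L/8}\;\mathbb E\big[4N^2\varphi^{-N/2}\big].$$
The last expectation is finite by Lemma 3.1, and it does not depend on $L$. ∎

### 3.3 A Matching Lower Bound

We now show that a block is occasionally a delayed copy of one of the instances of Section 2.2. The scheduler need not respect blocks. We use only that the optimum does.

**Theorem 3.6.** *Let $0<\lambda s<C$ and $C\ge2$. There are $\kappa',\gamma'>0$, depending only on $\lambda,s,C$, such that for every $L\ge0$ and every $L$-lookahead scheduler $S$,*
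$$\liminf_{n\to\infty}\frac{\mathbb E[S(n)]}{n}\ge\mathrm{rate}(S^*)+\kappa'e^{-\gamma'L}.$$

*Proof.* Take the instances of Section 2.2 with $M=7(k+1)$, so that $m=8(k+1)C$. Put $T=18(k+1)$.

Fix $n$ and $i\le n-m+1$. Condition on the scheduler's seed and on values of $r_1,\dots,r_i$ for which job $i$ is the first of a block. Shift time so that $r_i=0$. The later arrivals still form a Poisson process.

For $I\in\{I^{\rm e},I^\ell\}$, say that a *copy of $I$* occurs if:

- for each release time $t$ of $I$, the interval $[t,t+\frac16]$ contains exactly as many arrivals as $I$ releases at $t$; and
- there are no other arrivals in $[0,T]$.

These intervals are disjoint, because distinct release times of $I$ differ by at least $\frac13$. A copy is thus $I$ with each job delayed by at most $\frac16$.

*A copy is a block.* Consecutive arrivals in a copy are at most $\frac76$ apart, so there is no cut inside it. Its last job arrives by time $m/C+\frac16$, and the auxiliary queue needs at most $m/C$ more time to finish. Since $2m/C+\frac16+3<T$, the block ends with that job.

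*A mistimed copy is costly.* Let $B$ be a copy of $I$. The schedule that $S$ gives to the jobs of $B$ is also feasible for $I$, whose releases are no later. Suppose it is mistimed, and let $\rho$ be the sum of the release times of $I$. By Lemma 2.6, its start times sum to at least $\rho+Mq$.

On the other hand, the good schedule of Lemma 2.6, delayed by $\frac16$, is feasible for $B$. Its start times sum to at most $\rho+kC+m/6$. Since $q\ge C/3$,
$$S(B)-\mathrm{Opt}(B)\ge Mq-kC-\frac m6\ge C\Big(\frac{7(k+1)}3-k-\frac{4(k+1)}3\Big)=C. \tag{2}$$

*A mistimed copy is not too rare.* A copy prescribes counts $c_t\le C$ in intervals of length $\frac16$. Excluding job $i$, these counts sum to $m-1$. Since $c_t!\le C^{c_t}$ and $\lambda<C$, each of the two copies has probability
$$e^{-\lambda T}\prod_t\frac{(\lambda/6)^{c_t}}{c_t!}\ge e^{-\lambda T}\Big(\frac{\lambda}{6C}\Big)^{m}=e^{-\gamma'(k+1)},\qquad \gamma':=18\lambda+8C\log\frac{6C}{\lambda}.$$

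Write the two copy events as $V\cap H^{\rm e}$ and $V\cap H^\ell$. Here $V$ is their common requirement on $(0,k)$, and $H^{\rm e},H^\ell$ are their requirements on $[k,T]$. Since $\delta+L<k$, the arrivals before time $k$ determine whether $S$ starts any of the jobs $i,i+1,\dots$ before time $\delta$.

On $V$, if it does, then $H^\ell$ produces a mistimed copy. If it does not, then $H^{\rm e}$ produces one. Each of $H^{\rm e}$ and $H^\ell$ is independent of the arrivals before $k$. So a mistimed copy occurs with probability at least
$$\Pr[V]\,\min\{\Pr[H^{\rm e}],\Pr[H^\ell]\}\ge e^{-\gamma'(k+1)}. \tag{3}$$

*Summing over blocks.* By Lemma 2.5,
$$S(n)-S^*(n)=\sum_{B\text{ block of }I(n)}\big(S(B)-\mathrm{Opt}(B)\big).$$
Every term is nonnegative by Lemma 2.1. Hence (2) and (3) give
$$\mathbb E[S(n)]-\mathbb E[S^*(n)]\ge C\,e^{-\gamma'(k+1)}\sum_{i=1}^{n-m+1}u_i .$$
Divide by $n$ and apply Lemma 3.2. Since $k+1\le L+3$, the theorem holds with $\kappa'=Ce^{-3\gamma'}/\mathbb E[N]$. ∎

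### 3.4 Online Schedulers

When $L=0$, no prefix is safe and PL is the greedy scheduler. Theorems 3.5 and 3.6 then give the online–offline separation.

**Corollary 3.7.** *Let $0<\lambda s<C$ and $C\ge2$. Every online scheduler $S$, and in particular every threshold policy, satisfies*
$$\liminf_{n\to\infty}\frac{\mathbb E[S(n)]}{n}\ge\mathrm{rate}(S^*)+\kappa' .$$
*The greedy scheduler has rate at most $\mathrm{rate}(S^*)+\kappa$.*

Since $s\le\mathrm{rate}(S^*)<\infty$, dividing by the optimal rate turns all these additive bounds into competitive ratios. This completes the proof of Informal Theorem 1.2. As in [1], the lower bounds need $C\ge2$, because greedy is optimal when $C=1$.

## 4 Conclusion

Both sides of the exponential law are statements about the same blocks. Lookahead can lose only on a block whose size is of order $L$ or more, and some blocks of that size force a loss. The stochastic lower bound is the adversarial one, multiplied by the probability of meeting its instance.

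We have not optimized the constants. In particular, the dedicated argument of [1] yields a better explicit value for the online gap than our $\kappa'$. Neither proof determines the exact exponent of the decay.

## Appendix A. The Adversarial Model (Omitted Proof from Section 2)

**Proof of Lemma 2.3.** Consider an optimal schedule. If a batch has room and leaves a job waiting, moving that job into it lowers the cost. So condition 1 of Definition 2.2 holds.

Suppose condition 2 fails at time $t$. Then the server is idle at $t$, and at least as many jobs wait as the next batch contains. If that batch contains a job released after $t$, exchange it with a job that waits at $t$ and lies in a later batch. This keeps the schedule feasible and its cost unchanged. After finitely many exchanges, the batch can be started at $t$, which lowers the cost. This is a contradiction.

Now consider any diligent schedule. Let $j$ be the last job such that fewer than $C$ jobs wait just before $r_j$; job $1$ has this property. The number of waiting jobs rises only at releases, so at least $C$ jobs wait throughout $[r_j,r_n)$.

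By diligence, the server is busy from $r_j$ until it finishes. Also, every batch that starts at or after $r_j$ is full, except possibly the last. These batches hold at most $(C-1)+(n-j+1)$ jobs, so there are fewer than $(n-j)/C+2$ of them. The first starts by time $r_j+1$, and the bound follows. ∎

## Appendix B. The Poisson Model (Omitted Proofs from Section 3)

**Proof of Lemma 3.1.** Choose $\theta>0$ so small that
$$1-e^{-3\lambda}\le\frac{\lambda}{\lambda+\theta}\qquad\text{and}\qquad\varphi:=e^{\theta/C}\frac{\lambda}{\lambda+\theta}<1 .$$
This is possible because $\log\varphi$ vanishes at $\theta=0$ and has derivative $1/C-1/\lambda<0$ there.

Let $w_j=f_j-r_j-1/C\ge0$ be the wait of job $j$ in the auxiliary queue, and put
$$X=r_{j+1}-f_j=(r_{j+1}-r_j)-w_j-1/C .$$
Then $w_{j+1}=\max\{-X,0\}$, and there is no cut after job $j$ exactly when $X\le3$.

Condition on $r_1,\dots,r_j$. Given $X>0$, the variable $X$ is exponential with rate $\lambda$, by memorylessness. Therefore
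$$
\begin{aligned}
\mathbb E\big[e^{\theta w_{j+1}}\mathbf 1\{X\le3\}\big]
&=\mathbb E\big[e^{-\theta X}\mathbf 1\{X\le0\}\big]+\Pr[X>0]\,(1-e^{-3\lambda})\\
&\le\mathbb E\big[e^{-\theta X}\mathbf 1\{X\le0\}\big]+\Pr[X>0]\,\frac{\lambda}{\lambda+\theta}\\
&=\mathbb E\big[e^{-\theta X}\big]=\varphi\,e^{\theta w_j}.
\end{aligned}
$$
Since $w_1=0$, induction gives
$$\Pr[N>j]\le\mathbb E\big[e^{\theta w_{j+1}}\mathbf 1\{N>j\}\big]\le\varphi^j. \qquad ∎$$

**Proof of Lemma 3.2.** The elementary renewal theorem [6, Chapter 3] states that for i.i.d. positive random variables of finite mean $\mu$, the expected number of partial sums not exceeding $n$ is $n/\mu+o(n)$. Applied to the block sizes, it gives the first claim.

Let $c_j$ be the expected value of $h$ on the first $\min\{j,N\}$ jobs of $B_1$. By Lemma 3.1, $\mathbb E[N^2]<\infty$, so dominated convergence gives $c_j\to c:=\mathbb E[h(B_1)]$. Indexing each block by its first job,
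$$\mathbb E\Big[\sum_{B\text{ block of }I(n)}h(B)\Big]=\sum_{i=1}^nu_i\,c_{n-i+1}=c\sum_{i=1}^nu_i+o(n).$$
Here the error is at most $\sum_{j\le n}|c_j-c|$. The second claim now follows from the first. ∎
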